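# Weakly distributive ccc Boolean algebras, square sequences, and singular cardinals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let vN be the statement that every weakly distributive complete ccc Boolean algebra is a Maharam algebra. It is known to follow from the P-ideal dichotomy.

1. vN is consistent with $\square_{\kappa,2}$ holding at every uncountable $\kappa$. Hence it is strictly weaker than the dichotomy.
2. vN refutes $\square(\lambda)$ at every regular $\lambda\ge\omega_2$, and it implies the Singular Cardinal Hypothesis.
3. The restriction of vN to algebras with $\aleph_2$ generators is equiconsistent with a weakly compact cardinal.

We also show that one random real adds a counterexample to vN.

## 1. Introduction

This paper concerns the set-theoretic half of von Neumann's problem on measure algebras, and asks how much is needed for a positive answer. It builds on [BJP] and [FV].

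Von Neumann asked whether ccc and weak distributivity characterize measure algebras among complete Boolean algebras. Talagrand [Ta] showed that they do not, by constructing a Maharam algebra that carries no measure. There remains the statement

> **(vN)** Every weakly distributive complete ccc Boolean algebra is a Maharam algebra.

Balcar, Jech and Pazák [BJP], and independently Veličković [Ve], derived vN from the P-ideal dichotomy (PID). Thus vN is consistent relative to a supercompact cardinal. Todorčević [T3] then characterized Maharam algebras in ZFC by weak distributivity and the $\sigma$-finite chain condition.

In the other direction, Farah and Veličković [FV], using ideas of Gitik and Shelah [GS], built a counterexample from $\square_\kappa$ together with assumptions on cardinal arithmetic that include $2^\kappa=\kappa^+$. They concluded that vN yields an inner model with a measurable cardinal $\kappa$ of Mitchell order $\kappa^{++}$. We know of no better earlier lower bound.

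Much more is known about PID. It refutes $\square(\lambda)$ for regular $\lambda\ge\omega_2$ [T2], and it implies the Singular Cardinal Hypothesis (SCH) [Vi]. It even refutes the weak principles $\square_{\kappa,\omega}$ [R] and $\square(\lambda,\omega)$ [TW]. We show that vN has the first two consequences and does not have the last two.

**Main Theorem.**

(i) *If a supercompact cardinal is consistent, then so is vN together with $\square_{\kappa,2}$ for all uncountable cardinals $\kappa$ and $\square(\lambda,2)$ for all regular $\lambda\ge\omega_2$.*

(ii) *vN implies that $\square(\lambda)$ fails for all regular $\lambda\ge\omega_2$.*

(iii) *vN implies SCH.*

(iv) *The restriction of vN to algebras with at most $\aleph_2$ generators is equiconsistent with a weakly compact cardinal.*

(v) *vN fails in every generic extension by an atomless measure algebra.*

These are proved in Sections 2–6, in this order. Part (i) strengthens the consistency theorem of [BJP], and by (ii) its width 2 is optimal. Part (ii) raises the lower bound of [FV] to a proper class of Woodin cardinals. We do not determine the exact consistency strength of the unrestricted statement vN.

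A *submeasure* is a monotone subadditive real function that vanishes at $\mathbf 0$. It is *continuous* if its values tend to $0$ along every sequence decreasing to $\mathbf 0$. A continuous submeasure is countably subadditive and commutes with monotone limits. A *Maharam algebra* is a $\sigma$-complete algebra with a strictly positive continuous submeasure. Such algebras are ccc, complete and weakly distributive. A $\sigma$-algebra of sets modulo the null sets of a nonzero continuous submeasure is a Maharam algebra. Generators of a complete algebra are always meant in the complete sense.

For a closed set $C$ of ordinals, $\operatorname{acc}(C)$ is the set of its elements $\alpha>0$ with $\alpha=\sup(C\cap\alpha)$. A *coherent sequence of width $\mu$* assigns to each limit $\alpha<\lambda$ a nonempty set $\mathcal C_\alpha$ of at most $\mu$ clubs of $\alpha$, so that $C\cap\alpha\in\mathcal C_\alpha$ whenever $C\in\mathcal C_\beta$ and $\alpha\in\operatorname{acc}(C)$. A *thread* is a club $C\subset\lambda$ with $C\cap\alpha\in\mathcal C_\alpha$ for all $\alpha\in\operatorname{acc}(C)$.

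The principle $\square(\lambda,\mu)$ asserts that there is such a sequence with no thread. The principle $\square_{\kappa,\mu}$ asserts that there is one on $\lambda=\kappa^+$ whose clubs have order type at most $\kappa$; it implies $\square(\kappa^+,\mu)$. We omit $\mu$ when it is 1.

We shall use four known facts.

**(F1)** *If $\nu,\rho$ are strictly positive continuous submeasures on a $\sigma$-complete algebra, then for every $\eta>0$ there is $\delta>0$ such that $\nu(b)<\delta$ implies $\rho(b)<\eta$.*

Otherwise there are $b_n$ with $\nu(b_n)<2^{-n}$ and $\rho(b_n)\ge\eta$. Then $\limsup b_n$ has $\nu$-value $0$ and $\rho$-value at least $\eta$, which is impossible.

**(F2)** [BJP, Section 3] *Let $B$ be a weakly distributive complete ccc algebra. Let $I_s$ consist of the countable $A\subset B^+$ for which there is a maximal antichain each of whose elements meets only finitely many members of $A$. Then $I_s$ is a P-ideal, and its infinite members are the ranges of one-to-one sequences with $\limsup$ equal to $\mathbf 0$. If $B^+$ is a countable union of sets that contain no infinite member of $I_s$, then $B$ is a Maharam algebra.*

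**(F3)** [T2] *Let $I$ be a P-ideal of countable subsets of $S$. Suppose $S$ is not a countable union of sets that contain no infinite member of $I$. Then some proper forcing adds an uncountable $Y\subset S$ each of whose countable subsets is contained in a member of $I$.*

**(F4)** *Let $D=\prod_{n\in\omega}\{0,1\}^n$. There are $\varepsilon>0$ and a continuous submeasure $\varphi$ on the Borel subsets of $D$ such that $\varphi(D)=1$ and*
$$\varphi(\{d: d_n=\sigma\})\ge\varepsilon\qquad\text{for all } n \text{ and all }\sigma\in\{0,1\}^n.$$

This is a form of Talagrand's theorem. By [Ta, Theorem 1.1 and Section 7] there is a Maharam algebra whose normalized submeasure is not uniformly exhaustive. So for some $\varepsilon>0$ and every $n$ it has a partition of unity into $2^n$ elements of submeasure at least $\varepsilon$. These partitions define a name $\dot d$ for a point of $D$, and we let $\varphi(A)$ be the submeasure of $\|\dot d\in A\|$.

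## 2. Squares of width two

The decompositions provided by PID are not unique, whereas by (F1) a Maharam submeasure is unique up to equivalence. We use this difference to obtain vN in a model where PID fails.

**Theorem.** *If a supercompact cardinal is consistent, then so is vN together with $\square_{\kappa,2}$ for all uncountable $\kappa$ and $\square(\lambda,2)$ for all regular $\lambda\ge\omega_2$.*

**Descent Lemma.** *Let $B$ be a weakly distributive complete ccc algebra. Let $T$ be a forcing such that $T\times T$ adds no $\omega$-sequences of ordinals. If some condition in $T$ forces that $B$ is a Maharam algebra, then $B$ is a Maharam algebra.*

*Proof.* Restricting $T$, we may assume that $\dot\nu$ is forced to be a strictly positive continuous submeasure on $B$. In an extension by $T\times T$, every sequence in $B$ belongs to $V$. Hence $B$ is still $\sigma$-complete, and both interpretations $\nu_0,\nu_1$ of $\dot\nu$ are continuous. By (F1) there is $h:\omega\to\omega$ such that
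$$\nu_1(b)\ge2^{-n}\ \text{ implies }\ \nu_0(b)\ge2^{-h(n)}.$$
The function $h$ is in $V$, and some $(t_0,t_1)$ forces that it has this property.

Let $X_n$ be the set of $b$ for which some $t\le t_1$ forces $\dot\nu(b)\ge2^{-n}$. The sets $X_n$ cover $B^+$. If $t$ witnesses $b\in X_n$, then $(t_0,t)$ forces $\nu_0(b)\ge2^{-h(n)}$, and so $t_0$ forces $\dot\nu(b)\ge2^{-h(n)}$. Since $\dot\nu$ is forced to be continuous, $X_n$ contains no infinite member of $I_s$. Now apply (F2). $\square$

The next lemma is the forcing version of an argument in [BJP].

**Antichain Lemma.** *If a weakly distributive complete ccc algebra $B$ is not a Maharam algebra, then some proper forcing adds an uncountable antichain to $B$.*

*Proof.* By (F2), we can apply (F3) to $I_s$. Let $Y\subset B^+$ be the resulting set, and suppose that $B$ is still ccc in the extension.

The nonzero elements that meet only countably many members of $Y$ are not dense. Otherwise they would include a countable maximal antichain, and $Y$ would be countable. So there is $b>\mathbf 0$ such that every nonzero $a\le b$ meets uncountably many members of $Y$. Using ccc, choose successively pairwise disjoint countable sets $Y_n\subset Y$ such that every nonzero $a\le b$ meets a member of each $Y_n$.

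The set $\bigcup_nY_n$ is contained in a member of $I_s$. Let $W\in V$ be a maximal antichain witnessing this; it remains maximal in the extension. Some $w\in W$ meets $b$. Then $w$ meets a member of every $Y_n$, a contradiction. $\square$

For an uncountable cardinal $\kappa$, let $S_\kappa$ be Jensen's forcing for $\square_{\kappa,2}$ (see [CFM]). A condition $s$ is a coherent sequence $\langle\mathcal C_\alpha:\alpha\le\gamma_s,\ \alpha\text{ limit}\rangle$ of width 2, whose clubs have order type at most $\kappa$ and whose *height* $\gamma_s$ is a limit ordinal below $\kappa^+$. The order is end-extension.

This forcing is $(\kappa+1)$-strategically closed. The player who moves at even stages always increases the height, and at a limit stage puts on top the club formed by the heights of her earlier moves. In particular, conditions can be extended to arbitrarily large heights below $\kappa^+$.

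For a set $K$ of uncountable cardinals, let $P_K$ be the full support product. It consists of the functions $p$ with $\operatorname{dom}p\subset K$ and $p(\kappa)\in S_\kappa$.

**Lemma.** *Under the Proper Forcing Axiom (PFA), $P_K$ forces vN.*

The proof follows the pattern of Magidor's argument that PFA is compatible with $\square_{\kappa,\omega_2}$ (see [CM]). The use of two mutually generic threads is familiar from [CFM] and [HL].

*Proof.* Write $P=P_K$. Let $G$ be $P$-generic, and let $\langle\mathcal C^\kappa_\alpha\rangle$ be the sequence added at $\kappa$. In $V[G]$ let $T$ consist of the functions $t\in V$ with $\operatorname{dom}t\subset K$ such that:

- each $t(\kappa)$ is a countable closed subset of $\kappa^+$;
- $t(\kappa)\cap\alpha\in\mathcal C^\kappa_\alpha$ for all $\alpha\in\operatorname{acc}(t(\kappa))$.

Order $T$ by coordinatewise end-extension.

Let $P^1$ be the set of pairs $(p,t)$ such that $p\Vdash t\in\dot T$, $\operatorname{dom}t=\operatorname{dom}p$, and $\max t(\kappa)=\gamma_{p(\kappa)}$ for all $\kappa\in\operatorname{dom}p$. Let $P^2$ be the set of triples $(p,t,t')$ with both $(p,t)$ and $(p,t')$ in $P^1$. Then $P^1$ is dense in $P*\dot T$, and $P^2$ is dense in $P*(\dot T\times\dot T)$. To see this, decide the $T$-coordinates, raise the heights above them, and append the new heights as isolated points.

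We claim:

(a) If at most $\aleph_1$ conditions in $P^1$ are pairwise compatible, then their first coordinates have a lower bound in $P$.

(b) $P^1$ and $P^2$ are $\sigma$-closed.

Work at one coordinate $\kappa$, and let $\gamma<\kappa^+$ be the supremum of the heights that occur. If it is attained, use the condition that attains it. Otherwise the union $C$ of the sets $t(\kappa)$ is a club in $\gamma$ of order type at most $\omega_1\le\kappa$, and it coheres with the union of the $p(\kappa)$. Setting $\mathcal C_\gamma=\{C\}$ proves (a). For a countable descending sequence, $C\cup\{\gamma\}$ also extends all the $t(\kappa)$. In $P^2$ there are two clubs $C,C'$, and we set $\mathcal C_\gamma=\{C,C'\}$. This proves (b).

By (b), $P$ adds no $\omega$-sequences, and $T\times T$ adds none over $V[G]$.

Suppose $p_0$ forces that $\dot B$ is a counterexample to vN whose underlying set is an ordinal. By the Descent Lemma, $B$ is not a Maharam algebra in any $T$-generic extension of $V[G]$. There it is still $\sigma$-complete, and it satisfies the weak distributive law for countable antichains. So either it already has an uncountable antichain, or the Antichain Lemma applies. In both cases some proper forcing $Q$ forces that $B$ has nonzero pairwise disjoint elements $\dot b_\xi$, $\xi<\omega_1$.

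Consider the proper forcing $P^1*\dot Q$ below a condition whose $P$-coordinate extends $p_0$. For $\xi<\eta<\omega_1$, the conditions deciding $\dot b_\xi$ and $\dot b_\eta$ are dense. The $P$-coordinate of such a condition forces that the two values are nonzero and disjoint in $\dot B$, because this is a statement about $V[G]$.

By PFA some filter meets all these dense sets. It determines values $b_\xi$. By (a), a single $p\le p_0$ forces that the $b_\xi$ are nonzero and pairwise disjoint. Since $P$ preserves $\omega_1$, this contradicts the ccc of $\dot B$. $\square$

*Proof of the theorem.* The usual forcing for PFA, carried out over a model of GCH with a supercompact cardinal, gives PFA together with $2^\kappa=\kappa^+$ for all uncountable $\kappa$. Cutting the universe at the first inaccessible cardinal, if there is one, we may assume that every uncountable regular cardinal is a successor.

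Force with the class product $P$ of all the $S_\kappa$, with arbitrary sets as supports. For regular $\delta\ge\omega_1$ we have $P=P_{<\delta}\times P_{\ge\delta}$. The first factor has size at most $\delta$, and the second is $(\delta+1)$-strategically closed.

By Easton's argument [J, Chapter 15], $V[G]$ satisfies ZFC, and every $\delta$-sequence of ordinals in $V[G]$ lies in $V[G_{<\delta}]$. No $\omega$-sequences are added. Hence all cofinalities are preserved. So $\square_{\kappa,2}$ holds for all uncountable $\kappa$, and $\square(\lambda,2)$ holds for all regular $\lambda\ge\omega_2$.

Let $B$ be a weakly distributive complete ccc algebra in $V[G]$. It lies in some $V[G_{<\delta}]$. This model has the same $\omega$-sequences as $V[G]$, so $B$ has the same three properties there. By the last lemma, $B$ carries a strictly positive continuous submeasure in $V[G_{<\delta}]$. That submeasure is still continuous in $V[G]$. $\square$

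**Corollary.** *If a supercompact cardinal is consistent, then vN does not imply PID.*

*Proof.* By [R], PID refutes $\square_{\kappa,2}$ for every uncountable $\kappa$. $\square$

## 3. Squares of width one

We now construct a counterexample from $\square(\lambda)$ alone, with no assumption on cardinal arithmetic.

**Theorem.** *Let $\lambda\ge\omega_2$ be regular and assume $\square(\lambda)$. Then there is a weakly distributive complete ccc algebra $B$ with $\lambda$ generators that is not a Maharam algebra. Every subset of $B$ of size less than $\lambda$ lies in a complete subalgebra that is a measure algebra.*

Write $\alpha^2$ for $\alpha\times\alpha$, and $=^*$ for equality modulo a finite set. Families like the following are known from the theory of walks on ordinals ([T1], [K]). We include a direct construction.

**Lemma.** *Under $\square(\lambda)$ there are sets $E_\alpha\subset\alpha^2$, $\alpha<\lambda$, such that*

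(a) *$E_\beta\cap\alpha^2=^*E_\alpha$ whenever $\alpha<\beta$;*

(b) *no set $E$ satisfies $E\cap\alpha^2=^*E_\alpha$ for all $\alpha$.*

*Proof.* Let $\langle C_\beta\rangle$ witness $\square(\lambda)$. We may assume that $0\in C_\beta$ for all limit $\beta$. Put $E_0=\emptyset$ and $E_{\beta+1}=E_\beta$. For limit $\beta$, let $E_\beta$ be the union of the sets
$$\{(\xi,\eta)\}\cup\bigl(E_\eta\cap[\xi,\eta)^2\bigr)$$
over all consecutive elements $\xi<\eta$ of $C_\beta$.

Every pair in $E_\beta$ is increasing. An ordinal lies in at most two of the closed intervals between consecutive elements of $C_\beta$. So by induction:

(1) For each $\zeta$, only finitely many $(\xi,\eta)\in E_\beta$ satisfy $\xi\le\zeta\le\eta$.

The definition also gives:

(2) For limit $\beta$ and $\zeta<\beta$, we have $\zeta\in C_\beta$ if and only if no $(\xi,\eta)\in E_\beta$ satisfies $\xi<\zeta<\eta$.

We prove (a) by induction on $\beta$; only the limit case needs an argument. Let $\zeta_0$ be the largest element of $\operatorname{acc}(C_\beta)\cup\{0\}$ that is at most $\alpha$. Let $\zeta_0<\dots<\zeta_k$ list $C_\beta$ from $\zeta_0$ up to its first element above $\alpha$.

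By (1), all but finitely many pairs in $E_\alpha\cup(E_\beta\cap\alpha^2)$ lie in $\zeta_0^2$ or in one of the squares $[\zeta_i,\zeta_{i+1})^2$. On $\zeta_0^2$ the set $E_\beta$ equals $E_{\zeta_0}$, by coherence. On $[\zeta_i,\zeta_{i+1})^2$ it equals $E_{\zeta_{i+1}}$. Since $\alpha$ and all the $\zeta_i$ are below $\beta$, the induction hypothesis gives (a).

Suppose that $E\subset\lambda^2$ violates (b). By (1), each $\xi$ is the first coordinate of only finitely many pairs in $E$. So for club many limit $\beta$, no $(\xi,\eta)\in E$ has $\xi<\beta\le\eta$. By Fodor's lemma there are $\gamma$ and a stationary set $Z$ of such $\beta>\gamma$ for which $E\cap\beta^2$ and $E_\beta$ agree outside $\gamma^2$. Let
$$C=\{\zeta\in[\gamma,\lambda):\text{no }(\xi,\eta)\in E\text{ satisfies }\xi<\zeta<\eta\}.$$
By (2), $C\cap\beta=C_\beta\setminus\gamma$ for $\beta\in Z$. Thus $C$ is a club in $\lambda$. Fix $\delta\in\operatorname{acc}(C)$. For $\beta\in Z$ above $\delta$, coherence shows that $C_\beta$ is an initial segment of $C_\delta\cup(C\setminus\delta)$. This set is therefore a thread, a contradiction. $\square$

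*Proof of the theorem.* Let $\Sigma_\alpha$ be the $\sigma$-algebra on $\{0,1\}^{\lambda\times\lambda}$ generated by the coordinates in $\alpha^2$. The union $\Sigma$ of the $\Sigma_\alpha$ is a $\sigma$-algebra. Let $\mu_\alpha$ be the product measure on $\Sigma_\alpha$ under which coordinate $s$ equals 1 with probability $2/3$ if $s\in E_\alpha$, and with probability $1/3$ otherwise.

For $\alpha<\beta$, the measures $\mu_\alpha$ and $\mu_\beta\restriction\Sigma_\alpha$ differ in finitely many factors, so they have the same null sets. Hence the sets that are null for some $\mu_\alpha$ form a $\sigma$-ideal $N$, and $B=\Sigma/N$ is the increasing union of the measure algebras $B_\alpha=\Sigma_\alpha/N$.

Any fewer than $\lambda$ elements lie in one $B_\alpha$. Since $\lambda\ge\omega_2$, it follows that $B$ is ccc. Being $\sigma$-complete, it is complete, and each $B_\alpha$ is a complete subalgebra. Countably many maximal antichains lie in one $B_\alpha$, so $B$ is weakly distributive. It is generated by the $\lambda$ coordinate events.

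Suppose $\nu$ is a strictly positive continuous submeasure on $B$. By (F1), for each $\alpha$ there are positive integers $j,k$ such that for $b\in B_\alpha$,
$$\mu_\alpha(b)<1/k\ \Longrightarrow\ \nu(b)<1/j\ \Longrightarrow\ \mu_\alpha(b)<1/2.$$
The same $j,k$ work for all $\alpha$ in an unbounded set $A\subset\lambda$. So for $\alpha<\beta$ in $A$ and $b\in B_\alpha$, the inequality $\mu_\alpha(b)<1/k$ implies $\mu_\beta(b)<1/2$.

Suppose that $F=(E_\beta\cap\alpha^2)\mathbin\triangle E_\alpha$ has $n>0$ elements. Let $b$ be the event that at least half of the coordinates in $F$ take the value favored by $\mu_\beta$. Then $\mu_\beta(b)\ge1/2$, while $\mu_\alpha(b)\le8/n$ by Chebyshev's inequality. Therefore $|F|\le8k$.

Take an ultrafilter $U$ on $A$ that contains all final segments, and put
$$E=\{s:\{\beta\in A:s\in E_\beta\}\in U\}.$$
For $\alpha\in A$, the sets $E\cap\alpha^2$ and $E_\alpha$ differ in at most $8k$ points, since any $8k+1$ differences would also be differences for some $E_\beta$ with $\beta\in A$ above $\alpha$. Together with (a), this contradicts (b). $\square$

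**Corollary.** *vN implies that the Axiom of Determinacy holds in $L(\mathbb R)$. It also implies that there is an inner model with a proper class of strong cardinals and a proper class of Woodin cardinals.*

*Proof.* By the theorem, vN refutes $\square_\kappa$ for every uncountable $\kappa$. Steel [S] proved that the failure of $\square_\kappa$ at a singular strong limit cardinal gives the first conclusion. By [JSSS], the second follows if $\square(\kappa)$ and $\square_\kappa$ both fail at a regular $\kappa\ge\aleph_3$ such that $\mu^{\aleph_0}<\kappa$ for all $\mu<\kappa$. Take $\kappa=(2^{\aleph_1})^+$. $\square$

## 4. Singular cardinals

Call $c:[\lambda]^2\to\omega$ *transitive* if
$$c(\alpha,\gamma)\le\max\{c(\alpha,\beta),c(\beta,\gamma)\}\qquad\text{whenever }\alpha<\beta<\gamma.$$
Call $A\subset\lambda$ *covered* if for every countable $X\subset A$ there is $\beta>\sup X$ such that $c(\cdot,\beta)$ is bounded on $X$. The conclusion of the next theorem is a form of the covering property that Viale [Vi] derived from PID.

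**Theorem.** *Assume vN. If $\lambda>2^{\aleph_0}$ is regular and $c:[\lambda]^2\to\omega$ is transitive, then some unbounded subset of $\lambda$ is covered.*

The product measures of Section 3 tolerate finitely many changes in their parameters. Here we need null ideals that tolerate changes at infinitely many coordinates. We obtain them by shifting Haar measure with Talagrand's submeasure.

Regard $\{0,1\}^\omega$ as a group under addition modulo 2, and identify each finite string with its extension by zeros. Let $\Omega=(\{0,1\}^\omega)^\lambda$, with product $\sigma$-algebra $\Sigma$ and Haar measure $m$. For $X\subset\lambda$, let $\Sigma_X$ be generated by the coordinates in $X$. Every member of $\Sigma$ lies in $\Sigma_X$ for some countable $X$.

Let $D,\varphi,\varepsilon$ be as in (F4). For $f:\lambda\to\omega$ and $d\in D$, define $d^f\in\Omega$ by $d^f(\xi)=d_{f(\xi)}$. For $E\in\Sigma$ put
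$$\nu_f(E)=\int_\Omega\varphi\bigl(\{d:u+d^f\in E\}\bigr)\,dm(u).$$
The integrand is measurable. Indeed, the measurable sets $W\subset\Omega\times D$ for which $u\mapsto\varphi(W_u)$ is measurable include the finite unions of rectangles, and they form a monotone class because $\varphi$ is continuous.

Let $e(\xi,k)$ be the set of $x\in\Omega$ such that $x(\xi)$ begins with $k$ zeros.

**Lemma.**

(a) *$\nu_f$ is a continuous submeasure on $\Sigma$, and $\nu_f(\Omega)=1$.*

(b) *If $\max\{f,n\}=\max\{g,n\}$ on $X$ for some $n\in\omega$, then $\nu_f$ and $\nu_g$ have the same null sets in $\Sigma_X$.*

(c) *$\nu_f(e(\xi,k))\ge\varepsilon$ for $k\le f(\xi)$, and $\nu_f\bigl(\bigcap_ke(\xi,k)\bigr)=0$.*

*Proof.* (a) Monotonicity and subadditivity are inherited from $\varphi$. Continuity follows by dominated convergence.

(b) Partition $D$ into finitely many sets $D_1,\dots,D_r$ according to the values of $d_0,\dots,d_n$. For $\xi\in X$, either $f(\xi)=g(\xi)$ or both numbers are at most $n$. So for each $i$ there is a single $w_i\in\Omega$ such that $d^f$ and $w_i+d^g$ agree on $X$ for all $d\in D_i$. Thus for $E\in\Sigma_X$,
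$$\{d:u+d^f\in E\}\subset\bigcup_{i\le r}\{d:(u+w_i)+d^g\in E\}.$$
Since $m$ is translation invariant, $\nu_f(E)\le r\,\nu_g(E)$. The reverse bound is symmetric.

(c) If $k\le f(\xi)$, then for every $u$ the set $\{d:u+d^f\in e(\xi,k)\}$ contains $\{d:d_{f(\xi)}=u(\xi)\restriction f(\xi)\}$. The first assertion now follows from (F4). For the second, $u(\xi)+d_{f(\xi)}=0$ is possible only if $u(\xi)$ is eventually zero, and this is an $m$-null condition. $\square$

*Proof of the theorem.* Let $f_\beta(\xi)=c(\xi,\beta)$ for $\xi<\beta$, and $f_\beta(\xi)=0$ otherwise. Write $\nu_\beta$ for $\nu_{f_\beta}$.

Let $X\subset\lambda$ be countable. Since $\lambda>2^{\aleph_0}$ is regular, there is $\beta_X>\sup X$ such that $f_\gamma\restriction X=f_{\beta_X}\restriction X$ for unboundedly many $\gamma$. Given $\beta>\beta_X$, take such a $\gamma>\beta$ and put $n=\max\{c(\beta_X,\beta),c(\beta,\gamma)\}$. By transitivity, on $X$ we have
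$$f_\beta\le\max\{f_{\beta_X},n\}\qquad\text{and}\qquad f_{\beta_X}=f_\gamma\le\max\{f_\beta,n\}.$$
By (b), all the $\nu_\beta$ with $\beta\ge\beta_X$ have the same null sets in $\Sigma_X$.

Let $N$ be the $\sigma$-ideal of sets that are $\nu_\beta$-null for all sufficiently large $\beta$, and let $B=\Sigma/N$. We have just seen that a set outside $N$ is $\nu_\beta$-positive for all sufficiently large $\beta$.

Suppose $\aleph_1$ sets outside $N$ had pairwise intersections in $N$. Since $\lambda\ge\omega_2$ is regular, a single $\nu_\beta$ would be positive on all the sets and zero on all the intersections. This is impossible, since Maharam algebras are ccc. So $B$ is ccc, and therefore complete.

Each countable subset of $B$ lies in some $B_X=\Sigma_X/N$ with $X$ countable. This is a complete subalgebra on which $\nu_{\beta_X}$ is a strictly positive continuous submeasure. Hence $B$ is weakly distributive.

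By vN, there is a strictly positive continuous submeasure $\nu$ on $B$. For $j\ge1$ and $k\in\omega$ put
$$A_{j,k}=\{\xi<\lambda:\nu(e(\xi,k))<1/j\}.$$
By (c), $e(\xi,k)$ decreases to $\mathbf 0$ in $B$ as $k\to\infty$. So $\bigcup_kA_{j,k}=\lambda$ for every $j$. It suffices to find a $j$ for which all the $A_{j,k}$ are covered, since one of them is unbounded.

Suppose there is no such $j$. For each $j$ choose $k_j$ and a countable $X_j\subset A_{j,k_j}$ on which every $f_\beta$ with $\beta>\sup X_j$ is unbounded. Let $X=\bigcup_jX_j$ and $\beta=\beta_X$. Pick $\xi_j\in X_j$ with $f_\beta(\xi_j)\ge k_j$. The elements $e(\xi_j,k_j)$ belong to $B_X$, and
$$\nu(e(\xi_j,k_j))<1/j,\qquad\nu_\beta(e(\xi_j,k_j))\ge\varepsilon.$$
This contradicts (F1) for the algebra $B_X$. $\square$

**Corollary.** *vN implies SCH; that is, $\kappa^{\operatorname{cf}\kappa}=\kappa^+$ for every singular $\kappa$ with $2^{\operatorname{cf}\kappa}<\kappa$.*

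*Proof.* We use Viale's counting argument. Let $\kappa$ be the least counterexample. By Silver's theorem and the usual computation of powers [J, Chapters 5 and 8], $\operatorname{cf}\kappa=\omega$ and $\mu^{\aleph_0}<\kappa$ for all $\mu<\kappa$.

Fix infinite cardinals $\kappa_n$ increasing to $\kappa$. Write each $\beta<\kappa^+$ as an increasing union of sets $L(n,\beta)$ of size at most $\kappa_n$, and define recursively
$$K(n,\beta)=L(n,\beta)\cup\bigcup_{\alpha\in L(n,\beta)}K(n,\alpha).$$
By induction, $K(n,\beta)$ increases with $n$, has size at most $\kappa_n$, and includes $K(n,\alpha)$ for each of its elements $\alpha$. Hence $c(\alpha,\beta)=\min\{n:\alpha\in K(n,\beta)\}$ is transitive.

Let $A\subset\kappa^+$ be unbounded and covered. Every countable subset of $A$ lies in some $K(n,\beta)$. Therefore
$$\kappa^{\aleph_0}\le|A|^{\aleph_0}\le\kappa^+\cdot\sup_n\kappa_n^{\aleph_0}=\kappa^+,$$
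contrary to the choice of $\kappa$. $\square$

## 5. Small algebras

For algebras with $\aleph_2$ generators, the lower bound from Section 3 is exact.

**Theorem.** *The following are equiconsistent over ZFC.*

(a) *There is a weakly compact cardinal.*

(b) *Every weakly distributive complete ccc algebra with at most $\aleph_2$ generators is a Maharam algebra.*

(c) *CH fails, and every weakly distributive complete ccc algebra of size at most $2^{\aleph_0}$ is a Maharam algebra.*

*Proof.* For $\lambda=\omega_2$, the algebra of Section 3 has $\aleph_2$ generators. Its size is at most $\aleph_2^{\aleph_0}$, which equals $2^{\aleph_0}$ if CH fails. So each of (b) and (c) refutes $\square(\omega_2)$. By [T1], $\omega_2$ is then weakly compact in $L$.

The converse is a standard reflection argument. Let $\kappa$ be weakly compact. Define a countable support iteration $P$ of length $\kappa$. At stage $\alpha\ge\omega_1$, force with the lottery sum (the disjoint union, with a top element added) of the following:

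- Cohen forcing;
- the $\sigma$-closed collapse of $\alpha$ to $\omega_1$;
- for each Boolean algebra with underlying set $\alpha$ to which some proper forcing of size less than $\kappa$ adds an uncountable antichain, one such forcing.

The earlier stages are trivial. Each iterand is proper and has size less than $\kappa$. Hence we may take $P\subset V_\kappa$, and $P$ is proper, is $\kappa$-cc, and forces $2^{\aleph_0}=\kappa=\aleph_2$.

In the extension, a complete ccc algebra with at most $\aleph_2$ generators has size at most $\kappa$. So it suffices to exclude counterexamples to vN of size at most $\kappa$. Taking a product with $\mathcal P(\omega)$, we need only consider size exactly $\kappa$.

Suppose $B\in V[G]$ is a counterexample with underlying set $\kappa$, and let $\dot B\subset V_\kappa$ be a name for it. Choose a transitive $N\prec H(\kappa^+)$ of size $\kappa$, closed under sequences of length less than $\kappa$, that contains $V_\kappa$, $\dot B$ and the iteration. By weak compactness there is an elementary embedding $j:N\to M$ with critical point $\kappa$, where $M$ is transitive, is closed under sequences of length less than $\kappa$, and contains $N$ (see [C]).

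The first $\kappa$ stages of $j(P)$ form $P$. The model $M[G]$ contains $B$ and is closed under $\omega$-sequences from $V[G]$. So $B$ is a counterexample to vN in $M[G]$. Apply the Antichain Lemma inside $V_{j(\kappa)}^{M[G]}$. It shows that one of the summands at stage $\kappa$ of $j(P)$ adds an uncountable antichain to $B$.

Let $H$ be a generic for the remainder of $j(P)$ that chooses this summand. Conditions in $P$ have bounded support, so $j$ extends to an elementary embedding $N[G]\to M[G][H]$. The remainder is proper in $M[G]$, so the antichain stays uncountable in $M[G][H]$. Since $B$ is a subalgebra of $j(B)$, the algebra $j(B)$ is not ccc there. But $B$ is ccc in $N[G]$, contradicting elementarity. $\square$

**Remark.** The failure of CH in (c) is essential. PID for ideals on $\omega_1$ is consistent with CH without large cardinals [AT], and by the proof in [BJP] it gives vN for algebras of size $\aleph_1$.

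## 6. Random reals

Laver [L] proved that Suslin's Hypothesis holds after adding random reals to a model of $\mathrm{MA}_{\aleph_1}$. It is natural to try the same method to obtain vN with a large continuum. We show that this always fails. The example rests on the failure of Fubini's theorem for submeasures that are not equivalent to measures (compare [FZ]).

**Theorem.** *In every generic extension by an atomless measure algebra there is a countably generated weakly distributive complete ccc algebra that is not a Maharam algebra.*

*Proof.* By Maharam's classification of measure algebras, such an extension is obtained from an intermediate model by adding one random real. So it suffices to consider the measure algebra $R$ of the compact group $D$ of (F4), with Haar measure $m$.

For Borel $W\subset D\times D$, let $W_d=\{y:(d,y)\in W\}$ and
$$\pi(W)=\inf\bigl\{r>0:\varphi(\{d:m(W_d)>r\})\le r\bigr\}.$$
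The function $\pi$ is monotone. It is subadditive, because $m((W\cup W')_d)>r+r'$ implies $m(W_d)>r$ or $m(W'_d)>r'$. It is continuous, because $m$ and $\varphi$ are. Moreover, $\pi(W)=0$ if and only if $\varphi(\{d:m(W_d)>0\})=0$.

Let $B$ be the resulting Maharam algebra. The map $a\mapsto D\times a$ embeds $R$ as a complete subalgebra of $B$. Let $G$ be $R$-generic, with random real $y$, and let $C=B/G$, so that $B\cong R*\dot C$. The quotient map preserves joins from $V$.

In $V[G]$ the algebra $C$ is complete, and it is ccc because $B$ is. It is weakly distributive, because every function $\omega\to\omega$ added by $B$ is bounded by a function in $V$. It is generated by the images $t(n,\sigma)$ of the sets $\{d:d_n=\sigma\}\times D$.

Suppose that a set $a$ of positive measure forces that $\dot\rho$ is a strictly positive continuous submeasure on $\dot C$ with $\dot\rho(\mathbf 1)=1$. Choose Borel functions $h(n,\sigma,\cdot):a\to[0,1]$ such that $a$ forces $\dot\rho(t(n,\sigma))=h(n,\sigma,\dot y)$.

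Fix $z\in D$ in $V$, and let
$$W^n=\{(d,y):d_n=y_n+z_n\}.$$
Every section $(W^n)_d$ has measure $2^{-n}$. By the Borel–Cantelli lemma, $\limsup_nW^n$ is $\pi$-null. The image of $W^n$ in $C$ is $t(n,y_n+z_n)$, so the $\limsup$ of these elements is forced to be $\mathbf 0$. Hence $h(n,y_n+z_n,y)\to0$ for almost all $y\in a$.

This holds for every $z$. By dominated convergence, applied twice, and Fubini's theorem for $m$,
$$2^{-n}\sum_{\sigma\in\{0,1\}^n}\int_ah(n,\sigma,y)\,dm(y)=\int_D\int_ah(n,y_n+z_n,y)\,dm(y)\,dm(z)\longrightarrow0.$$
So in $V$ there are an infinite $J\subset\omega$ and strings $\sigma_n\in\{0,1\}^n$ such that
$$\sum_{n\in J}\int_ah(n,\sigma_n,y)\,dm(y)<\infty.$$
Then $a$ forces $\sum_{n\in J}\dot\rho(t(n,\sigma_n))<\infty$, and therefore $\limsup_{n\in J}t(n,\sigma_n)=\mathbf 0$.

This means that $A\times a$ is $\pi$-null, where
$$A=\{d:d_n=\sigma_n\text{ for infinitely many }n\in J\}.$$
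But $\varphi(A)\ge\varepsilon$ by (F4) and continuity, and $m(a)>0$. This is a contradiction. $\square$

**Remarks.** (i) The proof gives, in ZFC, a Maharam algebra whose forcing quotient by a copy of the random algebra is not a Maharam algebra.

(ii) It follows that one random real destroys PID over any ground model. For uncountably many random reals, this follows from Hirschorn's construction of a destructible gap [H].

(iii) We do not know whether vN is consistent with $2^{\aleph_0}>\aleph_2$, or whether it implies $\mathfrak b\le\aleph_2$, as PID does.

## References

[AT] U. Abraham and S. Todorčević, *Partition properties of $\omega_1$ compatible with CH*, Fund. Math. 152 (1997).

[BJP] B. Balcar, T. Jech and T. Pazák, *Complete ccc Boolean algebras, the order sequential topology, and a problem of von Neumann*, Bull. London Math. Soc. 37 (2005). Section numbers refer to arXiv:math/0312473.

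[C] J. Cummings, *Iterated forcing and elementary embeddings*, in Handbook of Set Theory, Springer, 2010.

[CFM] J. Cummings, M. Foreman and M. Magidor, *Squares, scales and stationary reflection*, J. Math. Log. 1 (2001).

[CM] J. Cummings and M. Magidor, *Martin's Maximum and weak square*, Proc. Amer. Math. Soc. 139 (2011).

[FV] I. Farah and B. Veličković, *Von Neumann's problem and large cardinals*, Bull. London Math. Soc. 38 (2006), 907–912.

[FZ] I. Farah and J. Zapletal, *Between Maharam's and von Neumann's problems*, Math. Res. Lett. 11 (2004).

[GS] M. Gitik and S. Shelah, *More on real-valued measurable cardinals and forcing with ideals*, Israel J. Math. 124 (2001).

[H] J. Hirschorn, *Random gaps*, Trans. Amer. Math. Soc. 361 (2009).

[HL] Y. Hayut and C. Lambie-Hanson, *Simultaneous stationary reflection and square sequences*, J. Math. Log. 17 (2017).

[J] T. Jech, *Set Theory*, third edition, Springer, 2003.

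[JSSS] R. Jensen, E. Schimmerling, R. Schindler and J. Steel, *Stacking mice*, J. Symbolic Logic 74 (2009).

[K] B. König, *Local coherence*, Ann. Pure Appl. Logic 124 (2003).

[L] R. Laver, *Random reals and Souslin trees*, Proc. Amer. Math. Soc. 100 (1987).

[R] D. Raghavan, *P-ideal dichotomy and weak squares*, J. Symbolic Logic 78 (2013).

[S] J. Steel, *PFA implies $\mathrm{AD}^{L(\mathbb R)}$*, J. Symbolic Logic 70 (2005).

[Ta] M. Talagrand, *Maharam's problem*, Ann. of Math. 168 (2008). Numbering refers to arXiv:math/0601689.

[T1] S. Todorčević, *Partitioning pairs of countable ordinals*, Acta Math. 159 (1987).

[T2] S. Todorčević, *A dichotomy for P-ideals of countable sets*, Fund. Math. 166 (2000).

[T3] S. Todorčević, *A problem of von Neumann and Maharam about algebras supporting continuous submeasures*, Fund. Math. 183 (2004).

[TW] V. Torres-Pérez and L. Wu, *The P-ideal dichotomy and the failure of two-cardinal square principles*, arXiv:2611.05198 (2026).

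[Ve] B. Veličković, *CCC forcing and splitting reals*, Israel J. Math. 147 (2005).

[Vi] M. Viale, *A family of covering properties*, Math. Res. Lett. 15 (2008).
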